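\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{subsec}[thm]{}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{caveat}[thm]{Caveat}
\newenvironment{topic}[1]{\begin{subsec}\upshape\textbf{#1.}}{\end{subsec}}
\newcommand{\supsect}[2]{\begin{center}\textbf{#1.\ \ #2}\end{center}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathcal P}
\newcommand{\oW}{\overline W}
\newcommand{\len}{\operatorname{len}}
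\newcommand{\Si}{\Sigma^\infty}

\begin{document}
\title{Sharp bounds on the order of higher homotopy invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc, Johnson and Turner showed that an infinite sequence of higher homotopy operations detects homotopy types and homotopy classes of maps. We determine how many of these operations are needed. For maps out of a $d$-dimensional complex the exact order is $d-1$ in general, and $\lfloor 2d/3\rfloor-1$ in the simply connected case. There is a corresponding sharp bound for Postnikov sections. For complexes in the stable range with cells in $k+1$ consecutive dimensions, localized at an odd prime $p$, the order is $k/2p+o(k)$. The last result determines the growth rate of the ghost length of spectra at odd primes.
\end{abstract}
\maketitle

\section*{Introduction}

Higher homotopy operations record the information about a space or a map that its homotopy groups and the primary operations on them leave out. This paper asks how high the order of these operations has to be.

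\begin{topic}{Complete invariants and their order}
In \cite{BJT}, a resolution of a pointed connected space $Y$ by wedges of spheres is used to define one operation of each order $n\geq1$. Theorem C of that paper says that an isomorphism of $\Pi$-algebras $\vartheta:\pi_*Y\to\pi_*Z$ is realizable if and only if all the associated operations vanish coherently. Theorem D says the same about the existence of a homotopy between two maps which agree on $\pi_*$. Neither theorem allows one to stop at a finite order. The same is true of the general obstruction theories of \cite{BDG,BP}.

Fix a proper subring $R\subset\QQ$, and let $p$ be the least prime which is not invertible in $R$. The main case is $R=\ZZ$, $p=2$. For $d\geq r$, let $N_R(r,d)$ be the least $n\geq0$ with the following property: two maps out of a finite $(r-1)$-connected $R$-local complex of dimension $\leq d$ are homotopic whenever their operations vanish through order $n$ (Definition \ref{dvanish}).

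Two earlier results bear on this number. Blanc \cite{Bl} found a vanishing line in the $E^2$-term of the Hurewicz spectral sequence of a simply connected space, and showed that it is best possible for that term. For $R=\ZZ$, Proposition \ref{pres} below should be regarded as a form of his vanishing line. In the stable range that line gives an order of about $2k/3$ for complexes with cells in $k+1$ consecutive dimensions. Christensen \cite{Ch} introduced the ghost length of a spectrum, and bounded it for real projective spaces, using Steenrod operations for the lower bound and an explicit construction for the upper bound.

We go beyond these results in three ways:
\begin{enumerate}[(a)]
\item The completeness theorems of \cite{BJT} are given finite forms.
\item The resulting bounds are shown to be attained by actual maps and spaces, in each dimension.
\item In the stable range, where the slope $2/3$ turns out to be far from the truth, we find the correct slope at every odd prime.
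\end{enumerate}
\end{topic}

\begin{topic}{Main results}
Put
\[
\nu(r,d):=\Big\lfloor\frac{d}{r+1}\Big\rfloor+\Big\lfloor\frac{d+1}{r+1}\Big\rfloor-1 .
\]

\begin{thma}
If $r\leq2p-2$, then $N_R(r,d)=\nu(r,d)$ for all $d\geq r$, and this order suffices for infinite complexes too. In particular,
\[
N_\ZZ(1,d)=d-1\qquad\text{and}\qquad N_\ZZ(2,d)=\lfloor2d/3\rfloor-1 .
\]
The formula fails for every $r>2p-2$.
\end{thma}
\noindent This is Theorem \ref{tmaps}. Its counterpart for spaces is Theorem \ref{tspaces}:

\begin{thmb}
Let $r\leq2p-2$, and let $\vartheta:\pi_*Y\to\pi_*Z$ be an isomorphism of $\Pi$-algebras, with $Y$ and $Z$ both $(r-1)$-connected and $R$-local. If the operations vanish through order $\nu(r,n+1)$, then $\vartheta$ is realized by an equivalence of $n$-th Postnikov sections. For every $n\geq2r$, no smaller order suffices.
\end{thmb}

For highly connected complexes the answer is governed by $K$-theory. This is our main result, proved in Theorems \ref{tgrowth} and \ref{tstable}:

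\begin{thmc}
For $r\geq k+2$ the number $N_R(r,r+k)$ does not depend on $r$. If $p$ is odd, then
\[
N_R(r,r+k)=\frac{k}{2p}+o(k).
\]
If $p=2$, then $N_R(r,r+k)/k$ has a limit in $[\frac18,\frac14]$, which lies in $[\frac16,\frac14]$ when $R=\ZZ$.
\end{thmc}

Thus, once $2$ is inverted, the order needed in the stable range is asymptotically $k/6$.
\end{topic}

\begin{topic}{Main techniques}
Theorems A and B follow from a count of degeneracies in a resolution, together with a computation in products of Moore spaces.

For the upper bound in Theorem C, we start from the fact that the $p$-local cells of $\CP^\infty$ can be attached $p$ at a time. From smash powers of $\CP^\infty$ we build a ring spectrum $E$ whose cells can be attached at nearly the same rate, and which has even homotopy groups after smashing with a finite complex. Descent along $E$ transfers this rate to all spectra, with an error controlled by the nilpotence theorem \cite{DHS}. The lower bound uses Adams operations modulo $p$ as ghost maps. Ma and Xu \cite{MX} use the same kind of operation, also on projective spaces, to disprove algebraic and motivic generating hypotheses.
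\end{topic}

\begin{notation}
Spaces, maps and homotopies are pointed. Spaces, spheres and cells are $R$-local, and the value $r=1$ is allowed only for $R=\ZZ$. We write $P_n$ for Postnikov sections, $S$ for the sphere spectrum, and $\otimes$ for the smash product of spectra. A spectrum has \emph{cells in $[a,b]$} if it has a CW structure with cells only in those dimensions.
\end{notation}

\begin{caveat}
We do not determine the limit in Theorem C when $p=2$, nor the exact value of $N_R(r,d)$ for $r>2p-2$. Our proof gives no explicit estimate for the term $o(k)$.
\end{caveat}

\section{Background}

We first restate the operations of \cite{BJT} in the form that we use, and recall their stable analogue.

\supsect{1.A}{Resolutions and operations}

Let $V_\bullet\to\pi_*Y$ be a CW resolution. This is a free simplicial resolution of $\Pi$-algebras whose generators in simplicial dimension $s$ are the degeneracies of a set of \emph{basis elements} $x$, each satisfying $d_ix=0$ for $i\geq1$. When $Y$ is $(r-1)$-connected we take all basis elements of degree $\geq r$.

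By \cite[Theorem A]{BJT}, any such $V_\bullet$ is realized by an augmented simplicial space $W_\bullet\to Y$. It is the colimit of approximations $W^{[n]}_\bullet$, which are levelwise equivalent to its skeleta. Let $\oW_n$ be the wedge of spheres indexed by the basis elements of dimension $n$. Put $Y_n:=\|W_\bullet^{[n]}\|$ and $Y_{-1}:=\ast$, and let $\varepsilon_n:Y_n\to Y$ be induced by the augmentation. We use two standard facts.

\begin{enumerate}[(F1)]
\item $Y$ is the homotopy colimit of the $Y_n$. The map $Y_0\simeq\oW_0\to Y$ is onto on $\pi_*$, and for $n\geq1$ the space $Y_n$ is the mapping cone of a map $\Sigma^{n-1}\oW_n\to Y_{n-1}$.
\item For any second resolution of $Y$ there are compatible maps $Y_n\to Y'_n$ over $Y$, up to homotopy.
\end{enumerate}

The mapping cone in (F1) arises by attaching the half-smash product of $\oW_n$ with $\Delta^n$ along its boundary, which splits as $\oW_n\vee\Sigma^{n-1}\oW_n$ (see \cite[\S4]{BJT}). Fact (F2) is the lifting property in the resolution model category of \cite{DKS}; compare \cite[Theorem B]{BJT}.

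An $n$-map $W_\bullet^{[n]}\to Z^{\Delta^\bullet}$ in the sense of \cite{BJT} is adjoint to a map $Y_n\to Z$. The operation of order $n$ is the obstruction to extending a map, or a homotopy, from $Y_{n-1}$ to $Y_n$. So coherent vanishing up to a given order means the following.

\begin{defn}\label{dvanish}
The operations of two maps $f,g:Y\to Z$ \emph{vanish through order $n$} if $f\varepsilon_n\simeq g\varepsilon_n$. The operations of a morphism $\vartheta:\pi_*Y\to\pi_*Z$ \emph{vanish through order $n$} if there is a map $Y_n\to Z$ whose restriction to $Y_0$ induces $\vartheta\circ(\varepsilon_0)_*$.
\end{defn}

By (F2), neither condition depends on the resolution. For maps, order $0$ says that $f_*=g_*$. If $\varepsilon_n$ has a homotopy section, then vanishing through order $n$ implies $f\simeq g$.

\supsect{1.B}{Ghost length}

A map of spectra is a \emph{ghost} if it is zero on homotopy groups. We write $\len X\leq n$ if $X$ is a retract of a spectrum with an $n$-step filtration whose quotients are wedges of spheres. By \cite[Theorem 1.1]{Ch}, this holds if and only if every composite of $n$ ghosts with source $X$ is null. Length is subadditive in cofiber sequences, and the length of a wedge is the supremum of the lengths of its summands.

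\begin{defn}
$L_R(k)$ is the largest length of a finite $R$-local spectrum with cells in $[0,k]$.
\end{defn}

Cutting along a skeleton shows that $k\mapsto L_R(k-1)$ is subadditive. Hence the limit $\lambda_R:=\lim L_R(k)/k$ exists.

\section{Economical resolutions}

Throughout this section $r\leq2p-2$. Define
\[
\delta(s):=s+1+(r-1)\Big\lceil\frac{s+1}{2}\Big\rceil ,
\]
so that $\delta(2j)=j(r+1)+r$ and $\delta(2j+1)=(j+1)(r+1)$. Then $\nu(r,d)$ is the largest $s$ with $\delta(s)\leq d$.

For $r\geq2$, put $u(t):=\lfloor(t-1)/(r-1)\rfloor$ and $h(t):=2u(t)-1$. Call a basis element of degree $t$ and simplicial dimension $s$ \emph{admissible} if $t\geq r$ and $s\leq h(t)$.

\begin{lemma}\label{lnormal}
Let $r\geq2$, and let $U_\bullet$ be a free simplicial $\Pi$-algebra whose basis elements are admissible and of degree $<t$. Let $C_*$ be the normalized chain complex of the degree $t$ part of $U_\bullet$. Then $C_s=0$ for $s\geq h(t)$, and $C_{h(t)-1}$ is a free $R$-module.
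\end{lemma}

\begin{proof}
Let $X_s$ be the set of generators of $U_s$. By Hilton's theorem \cite{Hi}, the degree $t$ part of $U_s$ is a sum of groups $\pi_tS^m$, indexed by the basic products in the letters $X_s$. For a product of $e$ letters of degrees $t_1,\dots,t_e$ we have $m-1=\sum(t_i-1)$.

The basic products in a subset of the letters form a system of basic products for that subset. Hence the image of the $j$-th degeneracy is the sum of those summands whose letters all lie in the image of $X_{s-1}$ under that degeneracy. So $C_s$ is isomorphic to the sum of the summands for which there is no such $j$.

Consider one of these, and suppose that its $i$-th letter is a degeneracy of a basis element of dimension $a_i$. This letter lies in the image of all but $a_i$ of the $s$ degeneracy maps. Therefore
\[
s\leq\sum a_i\leq2\sum u(t_i)-e\leq2u(m)-e .
\]
If $m=t$, the summand is $R$. In this case $e\geq2$, because all $t_i<t$, and so $s\leq h(t)-1$.

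Now let $m<t$. The $R$-local group $\pi_tS^m$ vanishes for $0<t-m<\min(2p-3,m-1)$, and this minimum is at least $r-1$. So a nonzero summand has $u(t)\geq u(m)+1$, which gives $s\leq h(t)-2$.
\end{proof}

\begin{prop}\label{pres}
Every $(r-1)$-connected space $Y$ has a resolution in which, for each $s$, the spheres of $\Sigma^s\oW_s$ have dimension at least $\delta(s)$.
\end{prop}

\begin{proof}
For $r=1$ we have $\delta(s)=s+1$, and every resolution will do. For $r\geq2$ we construct a CW resolution with admissible basis, by induction on the degree $t\geq r$.

Suppose that $U_\bullet\to\pi_*Y$ has admissible basis in degrees $<t$, and is a resolution in those degrees. Adjoining a basis element of degree $t$ does not change the lower degrees. It adds one free generator, with any prescribed cycle as its boundary, to the augmented complex $C_*\to\pi_tY$ of Lemma \ref{lnormal}.

Add generators in dimensions $0,\dots,h(t)-1$ to kill the homology of this complex in dimensions $-1,\dots,h(t)-2$. By the lemma, the resulting complex vanishes above dimension $h(t)-1$ and is free in that dimension. Its top cycles form a free module, since $R$ is a principal ideal domain. Killing a basis of them, by generators of dimension $h(t)$, makes the complex acyclic. This completes the induction.

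Finally, $s\leq h(t)$ gives $t\geq1+(r-1)\lceil(s+1)/2\rceil$, that is, $s+t\geq\delta(s)$.
\end{proof}

\begin{corollary}\label{cconn}
For this resolution, $Y$ is obtained from $Y_{\nu(r,d)}$, up to homotopy, by attaching cells of dimension $>d$.
\end{corollary}

\section{Finitely many invariants for maps and spaces}

To show that Corollary \ref{cconn} cannot be improved, we use the \emph{filtration index} of \cite[\S8]{BJT}. For $\gamma\in\widetilde H^*(Y;\Fp)$ this is $I(\gamma):=\inf\{n:\varepsilon_n^*\gamma\neq0\}$.

\begin{lemma}\label{lindex}
If $\theta$ is a Steenrod operation of positive degree and $x\in\widetilde H^*(Y;\Fp)$, then $I(\theta\gamma)$ and $I(x\gamma)$ are at least $I(\gamma)+1$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ vanishes on $Y_{n-1}$. Its restriction to $Y_n$ is then pulled back from the wedge of spheres $Y_n/Y_{n-1}$, so it is killed by $\theta$.

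For $n\geq1$, the space $Y_n$ is the union of $Y_{n-1}$, on which $\gamma$ vanishes, and a cone, on which $x$ vanishes. Hence $x\gamma$ vanishes on $Y_n$. For $n=0$, all products vanish on the suspension $Y_0$.
\end{proof}

Given classes $x_1,x_2,\dots$ of degree $r$, set
\[
\gamma_0:=x_1,\qquad\gamma_{2j+1}:=\beta\gamma_{2j},\qquad\gamma_{2j+2}:=x_{j+2}\,\gamma_{2j+1}.
\]
Then $\gamma_s$ has degree $\delta(s)$, and $I(\gamma_s)\geq s$ by Lemma \ref{lindex}. Since $\beta^2=0$, we have $\gamma_{2j+1}=\beta x_{j+1}\cdots\beta x_1$.

Let $M:=S^r\cup_pe^{r+1}$, and put $M(2j+1):=M^{j+1}$ and $M(2j):=M^j\times S^r$. Take for $x_i$ the bottom class of the $i$-th factor. Then $M(s)$ has dimension $\delta(s)$, and $\gamma_s$ is nonzero on it.

\begin{thm}\label{tmaps}
Let $r\leq2p-2$ and $d\geq r$. If $Y$ is $(r-1)$-connected of dimension $\leq d$, two maps out of $Y$ whose operations vanish through order $\nu(r,d)$ are homotopic. Moreover, $N_R(r,d)=\nu(r,d)$. On the other hand, if $r>2p-2$ then $N_R(r,r+2p)>\nu(r,r+2p)$.
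\end{thm}

\begin{proof}
Let $s=\nu(r,d)$. By Corollary \ref{cconn}, $\varepsilon_s$ has a homotopy section, which proves the first statement. If $s\geq1$, the map $\gamma_s:M(s)\to K(\ZZ/p,\delta(s))$ is essential, and the operations comparing it with the constant map vanish through order $s-1$. Since $\delta(s)\leq d$, we get $N_R(r,d)=s$.

Now let $r>2p-2$, and let $x$ be the fundamental class of $K(\ZZ/p,r)$. The class $\beta P^1\beta x$ (read $Sq^1Sq^2Sq^1x$ if $p=2$) is nonzero on the $(r+2p)$-skeleton, and has index at least $3$. So $N_R(r,r+2p)\geq3$. But $r+2p<2r+2=\delta(3)$, so $\nu(r,r+2p)\leq2$.
\end{proof}

\begin{example}
Without a bound on the dimension, even vanishing through every finite order is not enough. Gray \cite{Gr} constructed an essential map $f:\CP^\infty\to S^3$ which is null on each $\CP^m$. For $Y=\CP^\infty$, the space $Y_n$ has Lusternik--Schnirelmann category at most $n+1$ by (F1). So $\varepsilon_n$ factors through the Ganea space $\CP^{n+1}$, and $f\varepsilon_n$ is null for all $n$. Thus in \cite[Theorem D]{BJT} the homotopies must be chosen compatibly for all $n$ at once, whereas in Theorem \ref{tmaps} a single one is enough.
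\end{example}

\begin{thm}\label{tspaces}
Let $r\leq2p-2$, $n\geq r$ and $s=\nu(r,n+1)$.
\begin{enumerate}[(a)]
\item Let $Y$ and $Z$ be $(r-1)$-connected, and let $\vartheta:\pi_*Y\to\pi_*Z$ be an isomorphism of $\Pi$-algebras whose operations vanish through order $s$. Then some equivalence $P_nY\simeq P_nZ$ induces $\vartheta$ in degrees $\leq n$. If $Y$ and $Z$ have dimension $\leq n$, then $Y\simeq Z$.
\item If $n\geq2r$, there are inequivalent $(r-1)$-connected spaces $Y\simeq P_nY$ and $Z\simeq P_nZ$, and an isomorphism $\vartheta:\pi_*Y\to\pi_*Z$ whose operations vanish through order $s-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Use the resolution of Proposition \ref{pres}, and let $e:Y_s\to Z$ be as in Definition \ref{dvanish}. By Corollary \ref{cconn}, $P_n\varepsilon_s$ is an equivalence. The map $P_ne\circ(P_n\varepsilon_s)^{-1}$ induces $\vartheta$, because $\varepsilon_0$ is onto on homotopy groups. If $Y$ has dimension $\leq n$, this map lifts to a map $Y\to Z$. When $Z$ also has dimension $\leq n$, the lift is an equivalence by Whitehead's theorem.

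(b) Here $s\geq2$, so $m:=\delta(s)-1$ satisfies $r<m\leq n$. Let $B$ be a product of $\lfloor s/2\rfloor+1$ copies of $K(\ZZ/p,r)$, with fundamental classes $x_i$. The class $\gamma_s\in H^{m+1}(B;\Fp)$ is nonzero, since it is nonzero on $M(s)$. Let $Z$ be its homotopy fiber, and put $Y:=B\times K(\ZZ/p,m)$. The $k$-invariant of $Y$ is zero and that of $Z$ is not, so $Y\not\simeq Z$.

On $Y$ we have $I(\gamma_s)\geq s$. Hence the composite $Y_{s-1}\to Y\to B$ lifts to a map $e':Y_{s-1}\to Z$. Any map $Y_{s-1}\to Z$ determines a morphism $\pi_*Y\to\pi_*Z$ whose operations vanish through order $s-1$. Indeed, $s-1\geq1$, the two composites $W_1\rightrightarrows W_0\to Y_1$ are homotopic, and $\pi_*Y$ is the coequalizer of $V_1\rightrightarrows V_0$.

The morphism determined by $e'$ is an isomorphism on $\pi_r$, and is multiplication by some $c$ on $\pi_m=\ZZ/p$. Using the principal action of $K(\ZZ/p,m)$ on $Z$, alter $e'$ by $1-c$ times the projection $Y_{s-1}\to Y\to K(\ZZ/p,m)$. The new map determines an isomorphism $\vartheta$.
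\end{proof}

\section{A ring spectrum with few layers}\label{sring}

In this section and in \S5.A, $p$ is an arbitrary prime and all spectra are $p$-local.

\supsect{4.A}{Layered spectra}

We work in the $\infty$-category of filtered spectra $T=(\dots\to T_s\to T_{s+1}\to\dots)$, with the Day convolution product. We write $|T|$ for the colimit, and define the shift by $T(c)_s:=T_{s-c}$. The colimit and the associated graded are symmetric monoidal functors which preserve colimits.

\begin{defn}
A filtered spectrum $T$ is \emph{layered} if $T_s=0$ for $s\ll0$ and each \emph{layer} $T_s/T_{s-1}$ is a wedge of spheres. A sphere $S^t$ in the $s$-th layer is a \emph{cell of type $(t,s)$}. For $\mu>0$, we say that $T$ lies \emph{under} the line $\mu t+c$ if $s\leq\mu t+c$ for all its cells, and \emph{over} it if $s\geq\mu t+c$ for all its cells.
\end{defn}

\begin{lemma}\label{llayer}
Let $B$ and $Q$ be layered.
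\begin{enumerate}[(a)]
\item $B\otimes Q$ is layered, and the types of cells add.
\item Let $B\to Q$ be a map. The fiber of $B\to Q\to Q(-1)$ is layered; it has the cells of $B$, and a cell of type $(t-1,s-1)$ for each cell of $Q$ of type $(t,s)$. The cofiber of $B(1)\to B\to Q$ is layered; it has the cells of $Q$, and a cell of type $(t+1,s+1)$ for each cell of $B$ of type $(t,s)$.
\item If $Q$ lies under $\mu t+c$, then $|Q|/Q_s$ is $t$-connected whenever $s\geq\mu t+c$. If also $B$ has finitely many nonzero layers and lies over this line, then every map $|B|\to|Q|$ comes from a filtered map.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), pass to the associated graded, on which $Q\to Q(-1)$ and $B(1)\to B$ are zero.

For (c), a cell of $Q$ of type $(t',s')$ with $s'>s\geq\mu t+c$ has $t'>t$, which proves the first claim. A map $|B|\to|Q|$ is the same as a map from $B$ to the constant filtered spectrum $|Q|$. The obstruction to lifting it to $Q$ is a map $B\to|Q|/Q$. This is null, since $\pi_t(|Q|/Q_s)=0$ for each type $(t,s)$ occurring in $B$.
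\end{proof}

\supsect{4.B}{The ring}

Let $\PP$ be the algebra of reduced powers (with $P^i=Sq^{2i}$ if $p=2$). It acts on the mod $p$ cohomology of any spectrum with even cells. Its dual is $\PP_*=\Fp[\xi_1,\xi_2,\dots]$, with $|\xi_i|=2(p^i-1)$, and we write $\zeta_i$ for the conjugate of $\xi_i$. Let $\PP(m)$ be the finite sub-Hopf algebra generated by $P^1,P^p,\dots,P^{p^m}$. In the rest of this section, (co)homology has coefficients in $\Fp$.

\begin{topic}{Construction}\label{scons}
Fix $k\geq2$, and put $\mu:=\frac1{2p}+\frac1{2k}$.

Filter $\Si\CP^\infty$ by the subcomplexes $\CP^{ps+p-1}$ for $s\geq0$. The $s$-th layer has even cells in dimensions from $2ps$ to $2ps+2p-2$. Its only possible attaching map goes from the top cell to the bottom cell, and is detected by $P^1$. Since $P^1x^{ps}=0$, the layer is a wedge of spheres. Hence $G:=(\CP^\infty)^{\wedge k}$ has a layered stable model $G'$, all of whose cells satisfy $0\leq s\leq t/2p$ and $t\geq2k$.

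Let $\omega\in\widetilde K^0(S^2\wedge G)$ be the product of the Bott class with $(L_1-1)\cdots(L_k-1)$, where the $L_a$ are the canonical line bundles. Let $P$ be the Thom spectrum of $\omega$. As the base is a suspension, $P$ is the cofiber of a stable map $\Sigma G\to S$.

Place $S$ in filtration $0$. The map $\Sigma G\to S$ is then automatically filtered, and Lemma \ref{llayer}(b) gives a layered model $P'$ for $P$. Its cells have types $(0,0)$ and $(t+2,s+1)$, where $(t,s)$ runs over the cells of $G'$. Since $s+1\leq\mu t$, the model $P'$ lies under the line $\mu t$.

Let $E'$ be the free associative ($\mathbb E_1$) algebra in filtered spectra on the pointed object $S\to P'$. Its associated graded is the tensor algebra on the cells of $P'$ other than the unit. So $E'$ \emph{is layered, and all its cells satisfy} $0\leq s\leq\mu t$. The ring spectrum $E:=|E'|$ is free on $S\to P$. It is of finite type, with even cells and a single $0$-cell.
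\end{topic}

The Thom class of $P$ extends to a ring map $E\to H\Fp$, which induces an algebra map $\varphi:H_*E\to\PP_*$.

\begin{lemma}\label{limage}
The image of $\varphi$ contains the dual of $\PP\otimes_{\PP(k-1)}\Fp$, namely
\[
K:=\Fp[\zeta_1^{p^k},\zeta_2^{p^{k-1}},\dots,\zeta_k^p,\zeta_{k+1},\zeta_{k+2},\dots].
\]
\end{lemma}

\begin{proof}
Put $b(x):=\sum_{i\geq0}\xi_ix^{p^i-1}$, and define $q_n\in\PP_*$ by $\sum q_nx^n=xb'(x)/b(x)$. The total Milnor operation multiplies the Thom class of a bundle with Chern roots $y_j$ by $\prod b(y_j)$. Products vanish on a suspension, so by Newton's identities this factor equals $1+\sum(-1)^{n-1}q_nc_n(\omega)$ for our bundle. Hence $q_n$ lies in the image of $\varphi$ whenever $c_n(\omega)\not\equiv0\pmod p$.

On a suspension we also have $c_n=\pm(n-1)!\,\mathrm{ch}_n$. The Chern character of $\omega$ is the double suspension of $\prod_a(e^{x_a}-1)$. So the coefficients of $c_n(\omega)$ are, up to sign, the multinomial coefficients
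\[
\frac{(n-1)!}{j_1!\cdots j_k!}\qquad(j_a\geq1,\ \ j_1+\dots+j_k=n-1).
\]
One of these is prime to $p$ as soon as the base $p$ digit sum of $n-1$ is at least $k$. For $n=p^j(p^i-1)$ that digit sum is $(i+j)(p-1)-1$, which is at least $k$ when $i+j\geq k+1$.

It remains to recall the well-known identity $q_{p^j(p^i-1)}=\zeta_i^{p^j}$. Up to sign the $q_n$ are power sums, and $q_{pn}=q_n^p$, so we may take $j=0$. The series $f(x):=xb(x)$ has $f'=1$, whence $xb'/b=x/f(x)-1$. Its composition inverse is $g(y)=\sum\zeta_ly^{p^l}$. Substituting $x=g(y)$ gives
\[
q_{p^i-1}=\operatorname{Res}\frac{x^{1-p^i}\,dx}{f(x)}=\operatorname{Res}\,g(y)\,g(y)^{-p^i}\,\frac{dy}{y}=\zeta_i ,
\]
because $g(y)^{-p^i}=y^{-p^i}\big(1+O(y^{p^i})\big)$.
\end{proof}

The next construction is due to J.~Smith (see \cite[Appendix C]{Ra}). We include the short argument for the case that we need.

\begin{lemma}\label{lsmith}
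There is a finite spectrum $F$ with even cells, the lowest in dimension $0$, such that $H^*F$ is free over $\PP(k-1)$.
\end{lemma}

\begin{proof}
Let $U$ be the cohomology of a skeleton of $BP$, large enough that the bottom class generates a free $\PP(k-1)$-module. As $\PP(k-1)$ is self-injective, $U\cong\PP(k-1)\oplus U'$. Let $m=\dim U$.

The partition $((p-1)m,\dots,2(p-1),p-1)$, of $j$ say, has $m$ rows and no hook length divisible by $p$. Its Young symmetrizer therefore gives an idempotent $e\in\ZZ_{(p)}[\Sigma_j]$, which is nonzero on the $j$-th tensor power of a vector space exactly when that space has dimension $\geq m$.

As a module over $\PP(k-1)$ and $\Sigma_j$, the power $U^{\otimes j}$ is the sum of $U'^{\otimes j}$ and a module which is free over $\PP(k-1)$. Since $e$ kills $U'^{\otimes j}$, the module $eU^{\otimes j}$ is nonzero and free. Let $F$ be a suitable shift of the corresponding summand of the $j$-th smash power of the skeleton.
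\end{proof}

\begin{prop}\label{peven}
The homotopy groups of $A:=E\otimes F$ are torsion-free and concentrated in even degrees.
\end{prop}

\begin{proof}
Write $H=H_*E$ and $M=H_*F$, and regard homology groups as $\PP(m)$-modules, for a fixed $m$. The module $K\otimes M$ is dual to
\[
(\PP\otimes_{\PP(k-1)}\Fp)\otimes H^*F\cong\PP\otimes_{\PP(k-1)}H^*F ,
\]
which is free over $\PP$. Hence $K\otimes M$ is projective over $\PP(m)$.

By Lemma \ref{limage}, the map $\varphi^{-1}(K)\otimes M\to K\otimes M$ is onto, so it splits. Composing a splitting with the unit $M\to K\otimes M$ gives a module map $\sigma:M\to H\otimes M$. It factors through a projective module, and $\sigma(y)\equiv1\otimes y$ modulo $H_{>0}\otimes M$.

The endomorphism $a\otimes y\mapsto a\cdot\sigma(y)$ of $H\otimes M$ factors through the projective module $H\otimes K\otimes M$. It differs from the identity by a map which strictly lowers the degree in $M$. As $M$ is finite, it is an automorphism. Thus $H_*A=H\otimes M$ is projective over $\PP(m)$, and so is its dual $H^*A$.

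This holds for every $m$, so $\operatorname{Tor}_1^{\PP}(\Fp,H^*A)=0$. Being bounded below, $H^*A$ is free over $\PP$, on even generators. By Milnor's theorem \cite{Mi}, a spectrum of finite type with such cohomology has no $p$-torsion in its homotopy. Finally, $\pi_*A\otimes\QQ=H_*(A;\QQ)$ is even.
\end{proof}

\section{The growth of ghost length}

\supsect{5.A}{The upper bound at one prime}

We use the nilpotence theorem of \cite{DHS} in the following quantitative form, due to Hopkins and Smith. An account in terms of the nilpotence exponent of $\tau_{\leq d}S$ over $MU$ is given in \cite{Ma}; see also \cite[\S2]{Bu}.

\begin{thm}\label{tnil}
Let $I_{MU}$ be the fiber of the unit $S\to MU$. There is a function $\kappa(d)=o(d)$ such that the composite $I_{MU}^{\otimes\kappa(d)}\to S\to\tau_{\leq d}S$ is null.
\end{thm}

Let $L_p(d)$ be the largest length of a $p$-local spectrum, finite or not, with cells in $[0,d]$. Define $L_p^{\mathrm{fr}}(d)$ in the same way, allowing only spectra whose $\ZZ_{(p)}$-homology is free.

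\begin{prop}\label{pfree}
$\limsup L_p^{\mathrm{fr}}(d)/d\leq1/2p$.
\end{prop}

\begin{proof}
Fix $k\geq2$, and let $\mu$, $E'$, $F$ and $A$ be as in Section \ref{sring}. Let $D$ be the dimension of $F$, and let $F'$ be its skeletal filtration. Choose a $0$-cell $S\to F$, and let $I$ be the fiber of the resulting map $S\to A$. Let $X$ have free homology and cells in $[0,d]$. We shall prove that
\[
\len X\leq\lceil\mu d\rceil+(2D+2)\,\kappa(d)+1 .
\]
Since $D$ depends only on $k$, and $\mu\to1/2p$ as $k\to\infty$, this is enough.

\emph{Step 1: $A\otimes X\simeq A\otimes V$ as $E$-modules, where $V$ is the wedge of spheres with the same homology as $X$.}

Give $X$ a cell structure with zero cellular differential, so that each attaching map is a torsion class. Suppose that the claim holds for the skeleton $X^{(t-1)}$. An attaching map $S^{t-1}\to X^{(t-1)}$ induces a map of $E$-modules $A\otimes S^{t-1}\to A\otimes X^{(t-1)}$. This is a torsion element of
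\[
[\Sigma^{t-1}F,\;A\otimes X^{(t-1)}]\cong[\Sigma^{t-1}F,\;A\otimes V^{(t-1)}].
\]
This group is torsion-free, by Proposition \ref{peven} and the fact that $F$ is finite with even cells. So the map is null, and the claim holds for $X^{(t)}$.

\emph{Step 2: for each $j\geq0$, the cofiber of $I^{\otimes j}\otimes X\to X$ is the colimit of a layered spectrum $T^j$ whose cells satisfy $-j\leq s\leq\mu t+(2D+1)j$.}

Take $T^0=0$. Given $T^j$, put $c:=(2D+1)j+D$ and
\[
Q:=E'\otimes F'\otimes T^j .
\]
This is a layered $E'$-module, and it lies under the line $\mu t+c$.

Let $V'$ be the layered model of $V$ in which each $S^t$ has filtration $\lceil\mu t\rceil+c$. As $\mu\leq1$, the product $F'\otimes V'$ lies over $\mu t+c$ and under $\mu t+c+D+1$. It has finitely many nonzero layers. By Lemma \ref{llayer}(c), the composite
\[
F\otimes V\to A\otimes V\simeq A\otimes X\to A\otimes|T^j|=|Q|
\]
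comes from a filtered map $F'\otimes V'\to Q$. Extend this to a map of $E'$-modules
\[
v:N:=E'\otimes F'\otimes V'\longrightarrow Q .
\]
The equivalence of Step 1 is $E$-linear, so $|v|$ is the map $A\otimes X\to A\otimes|T^j|$.

Let $\eta:T^j\to Q$ be given by the unit, and define $T^{j+1}$ to be the fiber of
\[
T^j\vee N\xrightarrow{\ (\eta,-v)\ }Q\longrightarrow Q(-1).
\]
By Lemma \ref{llayer}(b), $T^{j+1}$ is layered, and its cells satisfy
\[
-j-1\leq s\leq\mu t+c+D+1=\mu t+(2D+1)(j+1).
\]
Its colimit is the pullback of $|T^j|\to A\otimes|T^j|\leftarrow A\otimes X$. The fiber of the natural map from $X$ to this pullback is $I$ smashed with the fiber of $X\to|T^j|$. This is $I^{\otimes(j+1)}\otimes X$, as required.

\emph{Step 3.} Since $A$ has even cells and $MU$ has even homotopy, the unit of $MU$ extends over $S\to A$. Hence $I\to S$ factors through $I_{MU}$. Take $j=\kappa(d)$. As $X$ is connective, Theorem \ref{tnil} shows that $I^{\otimes j}\otimes X\to\tau_{\leq d}X$ is null. So the truncation $X\to\tau_{\leq d}X$ factors through $|T^j|$.

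Put $s:=\lceil\mu d\rceil+(2D+1)j$. By Lemma \ref{llayer}(c), the map $X\to|T^j|$ lifts to $T^j_s$, which has length at most $s+j+1$.

Now let $g:X\to Z$ be a composite of $s+j+1$ ghosts. Then so is $\tau_{\leq d}g$, and therefore $X\to\tau_{\leq d}Z$ is null. Since $X$ has dimension $\leq d$, the map $g$ is null. This proves the inequality.
\end{proof}

To remove the hypothesis on homology we use bordism resolutions, in the manner of Conner and Smith \cite{CS}.

\begin{lemma}\label{lresol}
Let $X$ have cells in $[0,d]$, with $d\geq2$, and let $n$ be the number of $i\geq1$ with $2(p^i-1)\leq d$. Then $X$ has a filtration with $n+4$ quotients, each having free homology and cells in $[0,d+n+1]$.
\end{lemma}

\begin{proof}
A class in $BP_tX$ lifts to $\pi_t(BP^{(t)}\otimes X)$. It is therefore carried by a map to $X$ from the $t$-fold suspension of the dual of $BP^{(t)}$. Take the wedge of these maps over all classes with $0\leq t\leq d$. This gives a map $B^0\to X$ which is onto on $BP_t$ for $t\leq d$, where $B^0$ has free homology and cells in $[0,d]$. Its fiber $X^1$ again has cells in $[0,d]$: it is connective, its homology vanishes above degree $d$, and $H_dX^1\subseteq H_dB^0$ is free.

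Iterating, we obtain cofiber sequences $X^{i+1}\to B^i\to X^i$ with $X^0=X$. The sequence
\[
0\to BP_*X^{n+1}\to BP_*B^n\to\dots\to BP_*B^0\to BP_*X\to0
\]
is exact in degrees $<d$. In these degrees $BP_*$ agrees with $\ZZ_{(p)}[v_1,\dots,v_n]$, which has global dimension $n+1$. So there is a map from a free $BP$-module to $BP\otimes X^{n+1}$ which is an isomorphism on homotopy in degrees $<d$. Tensoring over $BP$ with $H\ZZ_{(p)}$ shows that $H_tX^{n+1}$ is free for $t\leq d-2$.

Thus $X^{n+1}$ is built from three spectra with free homology: its $(d-2)$-skeleton and two wedges of spheres. Finally, $X$ is built from $B^0,\Sigma B^1,\dots,\Sigma^nB^n$ and $\Sigma^{n+1}X^{n+1}$.
\end{proof}

\begin{prop}\label{pupper}
$\limsup L_p(d)/d\leq1/2p$.
\end{prop}

\begin{proof}
Fix $m\geq1$, and let $X$ and $n=O(\log d)$ be as in Lemma \ref{lresol}. Number the quotients from $0$ to $n+3$. Choose a cell structure on $X$ in which the filtration is by subcomplexes and each quotient has zero cellular differential.

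Give a $t$-cell of the $i$-th quotient the weight $i+\lfloor t/m\rfloor$. Neither $i$ nor $\lfloor t/m\rfloor$ can increase along an attaching map. So weight defines a filtration of $X$ by subcomplexes, and each of its quotients splits as a wedge over $i$. Every summand has free homology, with cells in $m$ consecutive dimensions. Therefore
\[
\len X\leq\Big(\frac{d+n+1}{m}+n+4\Big)L_p^{\mathrm{fr}}(m-1).
\]
Hence $\limsup L_p(d)/d\leq L_p^{\mathrm{fr}}(m-1)/m$ for every $m$. Now apply Proposition \ref{pfree}.
\end{proof}

\supsect{5.B}{The growth rate}

We return to the ring $R$, with $p$ its least non-invertible prime.

\begin{thm}\label{tgrowth}
We have $\lambda_R\leq1/2p$. Moreover, $\lambda_R\geq1/2\ell$ for each odd prime $\ell$ not invertible in $R$, and $\lambda_R\geq1/8$ if $p=2$. In particular, $\lambda_R=1/2p$ when $p$ is odd.
\end{thm}

\begin{proof}
A map out of a finite $R$-local spectrum is null if it is null at each non-invertible prime $\ell$, and localization preserves ghosts. Hence $L_R(k)\leq\sup_{\ell\geq p}L_\ell(k)$.

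An $\ell$-local spectrum with cells in $[0,2\ell-3]$ is a wedge of Moore spectra, so it has length at most $2$. For $\ell>2p$ this gives
\[
L_\ell(k)\leq2\Big\lceil\frac{k+1}{2\ell-2}\Big\rceil\leq\frac{k+1}{2p}+2 .
\]
Proposition \ref{pupper} handles the finitely many remaining primes, so $\lambda_R\leq1/2p$.

For the lower bound, let $\ell$ be a non-invertible prime. Put $\epsilon=1$ if $\ell$ is odd and $\epsilon=2$ if $\ell=2$, and let $a=1+\ell^\epsilon$. The stable Adams operation $\psi^a$ acts on $\pi_{2i}$ of $\ell$-local $K$-theory by $a^i\equiv1\pmod\ell$. So $T:=\psi^a-1$ is a ghost self-map of mod $\ell$ $K$-theory.

Let $x=L-1\in\widetilde K^0(\CP^n)/\ell$. We have $a^{\ell^j}=1+w\ell^{j+\epsilon}$ with $w$ prime to $\ell$, and so
\[
T^{\ell^j}x=\psi^{a^{\ell^j}}x-x=(1+x)\big((1+x^{\ell^{j+\epsilon}})^w-1\big).
\]
This is nonzero for $n=\ell^{j+\epsilon}$. Thus the $R$-localization of $\Si\CP^n$ has length greater than $\ell^j$, while its cells lie in $[0,2\ell^{j+\epsilon}]$. Letting $j\to\infty$ gives $\lambda_R\geq1/(2\ell^\epsilon)$.
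\end{proof}

\section{Higher homotopy invariants in the stable range}

It remains to identify the order of the operations with ghost length. Let $Y$ be $(r-1)$-connected, with $r\geq2$. Write $C_n$ for the cofiber of $\Si Y_n\to\Si Y$, so that $C_{-1}=\Si Y$.

\begin{lemma}\label{lghost}
For $n\geq0$, the map $C_{n-1}\to C_n$ is zero on $\pi_j$ for $j\leq2r-2$.
\end{lemma}

\begin{proof}
Consider the stable homotopy spectral sequence of the filtration $(Y_s)$. Its row $E^1_{*,t}$ is the normalized complex of $\pi_t^SW_\bullet$. For $t\leq2r-2$ this is the normalized complex of $V_\bullet$ in degree $t$, by the Freudenthal theorem. So it is exact in positive dimensions.

Represent a class in $\pi_jC_{n-1}$ by $y\in\pi^S_j(Y_m,Y_{n-1})$, with $m\geq n$. If $m>n$, the image of $y$ in $E^1_{m,j-m}$ is a $d^1$-cycle, and hence equals $d^1z$ for some $z\in\pi_{j+1}^S(Y_{m+1},Y_m)$. Then $y-\partial z$ represents the same class, and it comes from $\pi^S_j(Y_{m-1},Y_{n-1})$. Repeating this, we reach $m=n$, and the class dies in $C_n$.
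\end{proof}

\begin{thm}\label{tstable}
If $0\leq k\leq r-2$, then $N_R(r,r+k)=L_R(k)-1$.
\end{thm}

\begin{proof}
Let $Y$ have dimension at most $d:=r+k$, and suppose that $\len\Si Y\leq n+1$. By Lemma \ref{lghost}, the $n+1$ maps
\[
\tau_{\leq d}C_{-1}\to\tau_{\leq d}C_0\to\dots\to\tau_{\leq d}C_n
\]
are ghosts. So $\Si Y\to\tau_{\leq d}C_n$ is null, and by dimension so is $\Si Y\to C_n$. Thus $\Si\varepsilon_n$ has a section. Since $d\leq2r-2$, it desuspends to a homotopy section of $\varepsilon_n$. This proves that $N_R(r,d)\leq L_R(k)-1$.

Conversely, every finite spectrum with cells in $[r,d]$ is the suspension spectrum of an $(r-1)$-connected complex of dimension $\leq d$. Choose such a $Y$ with $\len\Si Y=L_R(k)$. We may assume that $n:=L_R(k)-2\geq0$. The map from $Y$ to the mapping cone of $\varepsilon_n$ is null on $Y_n$. It is essential, for otherwise $\Si Y$ would be a retract of $\Si Y_n$, which has length at most $n+1$. Hence $N_R(r,d)>n$.
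\end{proof}

Theorem C follows from Theorems \ref{tgrowth} and \ref{tstable}. For $R=\ZZ$, the lower bound $1/6$ comes from the prime $3$. One further order gives the corresponding statement for spaces.

\begin{corollary}
Let $0\leq k\leq r-3$, and let $Y$ and $Z$ be finite $(r-1)$-connected complexes of dimension $\leq r+k$. Then $Y\simeq Z$ if and only if there is an isomorphism $\vartheta:\pi_*Y\to\pi_*Z$ whose operations vanish through order $L_R(k)$. For odd $p$ this order is $k/2p+o(k)$.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Put $n=L_R(k)-1$. Let $\sigma:Y\to Y_n$ be the section found above, and let $e:Y_{n+1}\to Z$ be as in Definition \ref{dvanish}.

Let $j\leq r+k$, so that $\pi_j$ is in the stable range. Lift a class $\alpha\in\pi_jY$ to $a\in\pi_jY_0$. The difference $\sigma_*\alpha-a\in\pi_jY_n$ maps to zero in $\pi_jY$, so it comes from $\pi_{j+1}C_n$. By Lemma \ref{lghost} it dies in $Y_{n+1}$. Hence $e\sigma:Y\to Z$ induces $\vartheta$ in degrees $\leq r+k$, and it is an equivalence by Whitehead's theorem.
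\end{proof}

\end{document}
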